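\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\tgh}{th}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\dist}{dist}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Overlap bounds for a real number of replicas\\
in mixed $p$-spin models.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tilt the disorder of a mean field spin glass by $Z_N^a$, where $Z_N$ is
the partition function and $a>1$ is real. For pure even $p$-spin models,
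Panchenko \cite{Pan} proved that the overlap then concentrates
exponentially on the maximizers of the replica symmetric functional.
We prove this for all mixed $p$-spin models, odd interactions included,
with an explicit rate. For convex models with nondegenerate maximizers we
obtain Gaussian tails on the scale $N^{-1/2}$ and determine $\e Z_N^a$ up
to a constant factor. For $a\geq 3$ we compute the exact large deviation
rate of the overlap.
\end{abstract}

\section{Introduction and main results.}

Let $\Sigma_N=\{-1,+1\}^N$ and let $H_N$ be a centered Gaussian process on
$\Sigma_N$ whose covariance depends only on the overlap,
$$
\e H_N(\sigma^1)H_N(\sigma^2)=N\xi(R_{1,2}),\qquad
R_{1,2}=R(\sigma^1,\sigma^2)=\frac1N\sum_{i\leq N}\sigma_i^1\sigma_i^2 .
$$
Throughout the paper $\xi\in C^2[-1,1]$ satisfies
\begin{equation}
\begin{gathered}
\xi(0)=0,\qquad \xi'(0)\geq 0,\qquad \xi''>0 \mbox{ on } (0,1],\\
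\mbox{and either $\xi$ is even or } \xi(-x)<\xi(x)
\mbox{ for all } x\in(0,1].
\end{gathered}
\label{xi}
\end{equation}
These conditions hold for every mixed $p$-spin model
$\xi(x)=\sum_{p\geq1}\beta_p^2x^p$ with $\sum p^2\beta_p^2<\infty$ and
$\beta_p\neq0$ for some $p\geq 2$. We call $\xi$ convex if it is convex on
all of $[-1,1]$. This is automatic for even $\xi$ and fails, for instance,
for $\xi(x)=x^3$. Put
$$
\theta(q)=q\xi'(q)-\xi(q),\qquad \Delta(x,q)=\xi(x)-x\xi'(q)+\theta(q).
$$
For $q\in[0,1]$ we have $\Delta(x,q)\geq0$ when $x\in[0,1]$, and also when
$x\in[-1,0]$ if $\xi$ is convex.

Fix $h\in\Reals$ and a real number $a>1$, and let
$$
Z_N=\sum_{\sigma\in\Sigma_N}
\exp\Bigl(H_N(\sigma)+h\sum_{i\leq N}\sigma_i\Bigr),
\qquad
\e' f=\frac{\e Z_N^a f}{\e Z_N^a}.
$$
We write $\la\cdot\ra$ for the Gibbs average over independent replicas
$\sigma^1,\sigma^2,\ldots$, and $L$ for positive constants that are
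independent of $N$ and may change from line to line. For $q\in[0,1]$ and
$z\sim N(0,\xi'(q))$, the replica symmetric functional is
$$
\RS(q)=\log2+\frac12\bigl(\xi(1)-\xi'(q)-(a-1)\theta(q)\bigr)
+\frac1a\log\e\ch^a(z+h).
$$
Let $\PP(a)$ be its maximum over $[0,1]$ and $\QQ_+$ the set of its
maximizers. Define $\QQ=\QQ_+\cup(-\QQ_+)$ if $h=0$ and $\xi$ is even, and
$\QQ=\QQ_+$ otherwise.

For even $\xi$, Talagrand (\cite{TLD}, Theorem 9.4) showed that
$(Na)^{-1}\log\e Z_N^a\to\PP(a)$. His work raised the question whether
overlaps away from $\QQ$ are exponentially unlikely under
$\e'\la\cdot\ra$. Still for even $\xi$, the answer is known to be positive
in three cases. For integer $a$ it follows from an argument of Lieb, see
Appendix A of \cite{VHP} and Theorem 3 of \cite{Pan}. For $a\leq2$ it
follows from Talagrand's bound for two coupled replicas, see Lemma 2 of
\cite{Pan}. (That bound also settles the endpoint $a=1$, where $\RS$ is
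constant and only the sign of the overlap is in question.) Finally,
Panchenko (\cite{Pan}, Theorem 2) answered the question for all $a\geq1$
when $\xi(x)=\beta^2|x|^p$. His choice of interpolation parameters relies
on the homogeneity of $\xi$, and he left mixed models open. The more recent
work that we know of deals with other exponents: see \cite{AL1,Pei} for
moments of order $0<a<1$, and \cite{AL2,KN} for the overlap at $a=0$.

Our first result answers the question for every $\xi$ satisfying (\ref{xi})
and gives a rate. For a constant $\gamma>0$, let
\begin{equation}
J(u)=c_a\bigl(\PP(a)-\RS(|u|)\bigr)+\gamma\chi(u),
\qquad c_a=\min\Bigl(a,\frac{2}{a-1}\Bigr),
\label{J}
\end{equation}
where $\chi(u)=0$ for $u\geq0$ and
$\chi(u)=\xi(|u|)-\xi(u)+h^2\xi'(|u|)$ for $u<0$. The function $J$ is
nonnegative and lower semicontinuous on $[-1,1]$, and it vanishes exactly
on $\QQ$.

\begin{theorem}\label{Th1}
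For every $a>1$ there exist $\gamma>0$ and a sequence $\Gamma_N=e^{o(N)}$
such that, for all $N$ and all intervals $A\subseteq[-1,1]$ of length at
most $N^{-1/2}$,
\begin{equation}
\e'\la I(R_{1,2}\in A)\ra\leq
\Gamma_N\exp\Bigl(-N\inf_{u\in A}J(u)\Bigr),
\label{main}
\end{equation}
and
\begin{equation}
\Gamma_N^{-1}\leq e^{-Na\PP(a)}\,\e Z_N^a\leq\Gamma_N .
\label{moment}
\end{equation}
If $\xi$ is convex, one can take $\Gamma_N=LN^L$. Conversely, whether or
not $\xi$ is convex, for every $u\in\QQ$ and $\eps>0$,
\begin{equation}
\lim_{N\to\infty}\frac1N\log\e'\la I(|R_{1,2}-u|\leq\eps)\ra=0 .
\label{converse}
\end{equation}
\end{theorem}

So the values near which the overlap is exponentially unlikely are exactly
those outside $\QQ$. The maximizer of $\RS$ is not assumed to be unique.
Talagrand's formula is not used in the proof, and (\ref{moment}) recovers
it, with an error $O(N^{-1}\log N)$ in the convex case.

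Panchenko states his theorem for constrained partition functions, and
Theorem \ref{Th1} transfers to that setting at once. For an integer
$n\geq a$ and an array $W=(w_{l,l'})$ with entries in $[-1,1]$, let
$$
Z_n(W)=Z_N^n\,\bigl\la I(R_{l,l'}=w_{l,l'}\mbox{ for all }l<l'\leq n)\bigr\ra .
$$
If we keep a single constraint and use Jensen's inequality, we find that
$\e Z_n(W)^{a/n}$ is at most
$\e Z_N^a\,(\e'\la I(R_{1,2}=w_{l,l'})\ra)^{a/n}$. Therefore
\begin{equation}
\frac1{Na}\log\e Z_n(W)^{a/n}\leq
\PP(a)-\frac1n\max_{l<l'}J(w_{l,l'})+\frac{2\log\Gamma_N}{N}.
\label{matrix}
\end{equation}
For $n=\lfloor a\rfloor+1$ this extends Theorem 2 of \cite{Pan} to all
mixtures, with a gap given in terms of $J$.

When the maxima of $\RS$ are nondegenerate the prefactor stays bounded, and
(\ref{main}) is informative down to the scale of the central limit theorem.

\begin{theorem}\label{Th2}
Let $a>1$ and let $\xi$ be convex. Suppose that $\QQ_+$ is finite and
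\begin{equation}
\PP(a)-\RS(q)\geq L^{-1}\dist(q,\QQ_+)^2\quad\mbox{for all }q\in[0,1].
\label{nondeg}
\end{equation}
Then Theorem \ref{Th1} holds with $\Gamma_N=L$. Moreover, for all $N$ and
$x\geq0$,
\begin{equation}
\e'\bigl\la I\bigl(\sqrt N\dist(R_{1,2},\QQ)\geq x\bigr)\bigr\ra
\leq Le^{-x^2/L},
\qquad
1\leq e^{-Na\PP(a)}\,\e Z_N^a\leq L .
\label{gauss}
\end{equation}
\end{theorem}

The assumptions on $\QQ_+$ hold, for example, if $\RS$ is twice
continuously differentiable and $\RS''<0$ at each maximizer.

In general $J$ is only a lower bound for the rate of decay. For $a\geq3$ we
can find the rate itself. Let $s=a-2$. For $u\in[-1,1]$, $q\in[0,1]$,
$\lambda\in\Reals^2$ and $\eta=\pm1$, define
\begin{align*}
\Phi_\eta(q,\lambda)&=
\sum_{\substack{\eps_1,\eps_2=\pm1\\ \eps_1\eps_2=\eta}}
e^{h(\eps_1+\eps_2)}\,
\e\bigl(2\ch(z+h+\lambda_1\eps_1+\lambda_2\eps_2)\bigr)^s,\\
\Psi(u,q,\lambda)&=
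\sum_{\eta=\pm1}\frac{1+\eta u}{2}\log\frac{2\Phi_\eta(q,\lambda)}{1+\eta u}
-\frac s2\,\xi'(q)-\binom s2\theta(q).
\end{align*}
Here $z\sim N(0,\xi'(q))$ as before, $\binom s2=s(s-1)/2$ for real $s$, and
a term with $1+\eta u=0$ is zero.

\begin{theorem}\label{Th3}
Let $a\geq3$, and let $u_N\to u$, where $u_N$ is a possible value of the
overlap on $\Sigma_N$. Then $N^{-1}\log\e'\la I(R_{1,2}=u_N)\ra$ converges to
$$
\xi(u)+\frac a2\,\xi(1)-a\PP(a)+
\sup_{q\in[0,1]}\ \sup_{v\in[-1,1]^2}\ \inf_{\lambda\in\Reals^2}
\Bigl(\Psi(u,q,\lambda)+s\sum_{j=1,2}\bigl(\xi(v_j)-\lambda_jv_j\bigr)\Bigr).
$$
\end{theorem}

We do not determine the exact rate for non-integer $a<3$, and we do not
know whether convexity can be dropped in Theorem \ref{Th2}.

The proofs rest on one inequality. For integer $a$, the moment $\e Z_N^a$
is the partition function of $a$ replicas interacting along the edges of a
complete graph. The edges at one vertex make up a fraction $2/a$ of all
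edges. Suppose that we change the interaction on these edges only. Lemma
\ref{Lstar} bounds the result by a geometric mean, with weights $2/a$ and
$1-2/a$, of the two systems in which all edges carry the same interaction.
This is in the spirit of Lieb's argument, but it can be stated and proved
for all real $a>2$. It allows us to linearize the interaction one replica
at a time, until the exponent that remains is at most one and Guerra's
bound applies. That last step follows an idea of El Alaoui and Krzakala
\cite{EK}, who interpolate at a fixed overlap with the planted vector in
the spiked Wigner model.

\section{Proof of Theorems \ref{Th1} and \ref{Th2}.}

The induction will change the weights of the configurations, so we work
with an arbitrary finite measure $\mu$ on $\Sigma_N$. Its total mass is
denoted by $|\mu|$. A kernel is a real function on $\Sigma_N^2$, and a
covariance is a symmetric positive semidefinite kernel. If $X$ is a
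centered Gaussian process with covariance $C$ and $s>0$, we set
$$
\mu_X(\sigma)=\mu(\sigma)\exp\Bigl(X(\sigma)-\frac12C(\sigma,\sigma)\Bigr),
\qquad
M_s(C,\mu)=\e|\mu_X|^s .
$$
Then $M_1(C,\mu)=|\mu|$, and for any other covariance $G$,
\begin{equation}
\e M_s(G,\mu_X)=M_s(C+G,\mu).
\label{semigroup}
\end{equation}
For a constant $c\geq0$ we have $M_s(C+c,\mu)=e^{\binom s2c}M_s(C,\mu)$,
and we take this as the definition of $M_s(C+c,\mu)$ when $c<0$. We will
often use the Gaussian shift formula
\begin{equation}
\e\,\mu_{\eta X}(\sigma)F(X)=\mu(\sigma)\,\e F\bigl(X+\eta C(\sigma,\cdot)\bigr),
\qquad \eta=\pm1 .
\label{shift}
\end{equation}
For $s>1$ and any kernel $K$, let
$$
S_s(K,C,\mu)=\sum_\sigma\mu(\sigma)\,
M_{s-1}\bigl(C,e^{K(\sigma,\cdot)}\mu\bigr).
$$
This is the system in which one replica interacts with the other $s-1$
through $K$, while those interact with each other through $C$. By
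(\ref{shift}) and H\"older's inequality,
\begin{equation}
S_s(\eta C,C,\mu)=\e|\mu_{\eta X}|\,|\mu_X|^{s-1}\leq M_s(C,\mu),
\quad\mbox{with equality for }\eta=1 .
\label{diag}
\end{equation}

We begin with a convexity property. Convexity in $s$ is known, and the
proof below is the one in \cite{AC,Chen}. We only note that it gives joint
convexity.

\begin{lemma}\label{Lconv}
For any covariance $G$ and any nonzero measure $\rho$, the function
$(s,f)\mapsto s^{-1}\log M_s(G,e^f\rho)$ is convex on
$(0,\infty)\times\Reals^{\Sigma_N}$.
\end{lemma}
{\it Proof.}
For $x,f\in\Reals^{\Sigma_N}$ let
$$
F(x,f)=\log\sum_\sigma\rho(\sigma)
\exp\Bigl(f(\sigma)+(G^{1/2}x)(\sigma)-\frac12G(\sigma,\sigma)\Bigr).
$$
This function is jointly convex, and it is Lipschitz in $x$. Let $B$ be a
standard Brownian motion in $\Reals^{\Sigma_N}$. The Bou\'e--Dupuis formula
\cite{BD}, in the form given for Lipschitz functions in Lemma 1 of
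\cite{Chen}, states that
$$
\frac1s\log\e e^{sF(B_1,f)}=\sup_y\,\e\Bigl[
F\Bigl(B_1+s\int_0^1y_t\,dt,\,f\Bigr)-\frac s2\int_0^1|y_t|^2\,dt\Bigr],
$$
where $y$ ranges over progressively measurable processes with
$\e\int_0^1|y_t|^2dt<\infty$. For each $y$, the expectation on the right is
convex in $(s,f)$.
\qed

The next lemma is the inequality described in the introduction.

\begin{lemma}\label{Lstar}
Let $s>2$ and $\eta=\pm1$. Let $K$ and $C$ be covariances such that $C-K$
or $K-C$ is also a covariance. Then, for every measure $\mu$,
\begin{equation}
S_s(\eta K,C,\mu)\leq M_s(K,\mu)^{2/s}\,M_s(C,\mu)^{1-2/s}.
\label{star}
\end{equation}
\end{lemma}
{\it Proof.}
We may assume that $\mu\neq0$. Let $b=s-1$ and $b'=b/(b-1)$. For any
function $\phi>0$ on $\Sigma_N$ we have the convex combinations
$$
(b,0)=\frac1b\,(1,0)+\frac1{b'}\,(s,0),\qquad
(2,\log\phi)=\frac1{b'}\,(1,b'\log\phi)+\frac1b\,(s,0).
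$$
Lemma \ref{Lconv} turns them into the inequalities
\begin{align}
M_b(G,\rho)&\leq|\rho|\,M_s(G,\rho)^{1-2/s},
\label{conv1}\\
M_2(G,\phi\rho)^{1/2}&\leq|\phi^{b'}\rho|^{1/b'}\,M_s(G,\rho)^{1/(sb)}.
\label{conv2}
\end{align}

Suppose first that $G=C-K$ is a covariance, and let $X$ have covariance
$K$. By (\ref{semigroup}), (\ref{shift}) and (\ref{conv1}),
$$
S_s(\eta K,C,\mu)=\e|\mu_{\eta X}|\,M_b(G,\mu_X)
\leq\e|\mu_{\eta X}|\,|\mu_X|\,M_s(G,\mu_X)^{1-2/s}.
$$
H\"older's inequality with exponents $s$, $s$, $s/(s-2)$ and
(\ref{semigroup}) give (\ref{star}).

Suppose now that $G=K-C$ is a covariance, and let $X$ have covariance $C$.
Put
$$
\rho=\mu_{\eta X},\qquad \rho'=\mu_X,\qquad
\psi(\sigma)=\sum_\tau e^{\eta G(\sigma,\tau)}\rho'(\tau),\qquad
T=|\psi^b\rho| .
$$
By (\ref{shift}), $S_s(\eta K,C,\mu)=\e T$. Fix $X$, let $Y$ be an
independent centered Gaussian process with covariance $G$, and take
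$\phi=\psi^{b-1}$, so that $|\phi^{b'}\rho|=T$. The Cauchy--Schwarz
inequality gives
$$
T=\sum_{\sigma,\tau}\phi(\sigma)\rho(\sigma)e^{\eta G(\sigma,\tau)}\rho'(\tau)
=\e_Y|(\phi\rho)_{\eta Y}|\,|\rho'_Y|
\leq M_2(G,\phi\rho)^{1/2}M_2(G,\rho')^{1/2}.
$$
We apply (\ref{conv2}) to both factors, with the constant function $1$ in
the second, and get
$$
T\leq T^{1/b'}\,|\rho'|^{1/b'}\bigl(M_s(G,\rho)M_s(G,\rho')\bigr)^{1/(sb)}.
$$
Since $b/b'=s-2$, this means that
$$
T\leq M_s(G,\mu_{\eta X})^{1/s}\,M_s(G,\mu_X)^{1/s}\,|\mu_X|^{s-2}.
$$
We average over $X$ and conclude, as in the first case, by H\"older's
inequality and (\ref{semigroup}).
\qed

Let $C_N=N\xi(R)$ be the covariance of $H_N$. For $q\in[0,1]$ and
$\eta=\pm1$ we define
$$
K_q^\eta=N\bigl(\eta\xi'(q)R-\theta(q)\bigr),\qquad K_q=K_q^{+1},\qquad
m_s(q)=M_s(K_q,\mu).
$$
Thus $C_N-K_q=N\Delta(R,q)$ and, more generally,
\begin{equation}
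K_q^\eta-C_N=-N\Delta(\eta R,q)+N\bigl(\xi(\eta R)-\xi(R)\bigr).
\label{tangent}
\end{equation}
Any two nonnegative multiples of $R$ satisfy the hypothesis of Lemma
\ref{Lstar}. Adding constants $k$ and $c$ to the two kernels in $S_s$
multiplies it by $\exp\bigl((s-1)k+\binom{s-1}2c\bigr)$, and we have
$s-1=\frac2s\binom s2$ and $\binom{s-1}2=(1-\frac2s)\binom s2$. Hence
(\ref{diag}) and (\ref{star}) imply, for all $v,q\in[0,1]$,
\begin{align}
S_s(K_v^\eta,K_v,\mu)&\leq m_s(v)&&\mbox{if }s>1,
\label{linA}\\
S_s(K_v^\eta,K_q,\mu)&\leq m_s(v)^{2/s}\,m_s(q)^{1-2/s}&&\mbox{if }s>2.
\label{linB}
\end{align}

Next we need Guerra's bounds \cite{Guerra,TLD}, uniformly in $\mu$. From
now on, $\delta_N$ stands for a nonnegative sequence that depends only on
$\xi$ and the exponent, satisfies $\delta_N=o(N)$, and {\it is zero when
$\xi$ is convex}. It may change from line to line.

\begin{lemma}\label{LGuerra}
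For every measure $\mu$ and every $q\in[0,1]$,
$$
M_s(C_N,\mu)\leq e^{\delta_N}m_s(q)\ \mbox{ if }0<s\leq1,\qquad
M_s(C_N,\mu)\geq e^{-\delta_N}m_s(q)\ \mbox{ if }s\geq1 .
$$
\end{lemma}
{\it Proof.}
We may assume that $s\neq1$ and $\mu\neq0$. Given a covariance $C$, let
$\nu(f)=\e|\mu_X|^s\la f\ra/M_s(C,\mu)$, where in this proof the replicas
are sampled from $\mu_X/|\mu_X|$. Adding a constant to $C$ does not change
$\nu$. Let $C$ move along a line segment with velocity $D$, and write
$D_{l,l'}=D(\sigma^l,\sigma^{l'})$. Gaussian integration by parts gives,
for $f=f(\sigma^1,\sigma^2)$,
\begin{align}
(\log M_s)'&=\binom s2\nu(D_{1,2}),
\label{der1}\\
\nu(f)'&=\nu\Bigl(f\Bigl(D_{1,2}+(s-2)(D_{1,3}+D_{2,3})
+\binom{s-2}2D_{3,4}\Bigr)\Bigr)-\binom s2\nu(f)\nu(D_{1,2}).
\label{der2}
\end{align}
The terms $D_{l,l}$ cancel because of the normalization in $\mu_X$. If
$\xi$ is convex, both claims follow from (\ref{der1}) on the segment from
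$K_q$ to $C_N$, where $D=N\Delta(R,q)\geq0$. It remains to treat nonconvex
$\xi$.

{\it The case $s>1$.} For $t\in[0,1]$ and $0\leq r\leq N^{-1/2}$ consider
$$
C_{t,r}=tC_N+(1-t)K_q+rNR,\qquad
\varphi(t,r)=\frac{\log M_s(C_{t,r},\mu)}{N\binom s2}.
$$
Let $\bar R$ and $V$ be the mean and the variance of $R_{1,2}$ under the
corresponding $\nu=\nu_{t,r}$. Then $\partial_r\varphi=\bar R$, and
$\bar R\in[0,1]$ because $\la R_{1,2}\ra=|\la\sigma\ra|^2/N$. Define
\begin{gather*}
V_2=\nu\bigl(R_{1,2}^2-2R_{1,2}R_{1,3}+R_{1,2}R_{3,4}\bigr),\\
V_1=\nu\bigl(R_{1,2}R_{1,3}-R_{1,2}R_{3,4}\bigr),\qquad
V_0=\nu\bigl(R_{1,2}R_{3,4}\bigr)-\bar R^2 .
\end{gather*}
With $\dot\sigma=\sigma-\la\sigma\ra$, these are the second moments of
$\dot\sigma^1\cdot\dot\sigma^2/N$, of $\dot\sigma^1\cdot\la\sigma\ra/N$ and
of $|\la\sigma\ra|^2/N-\bar R$. So they are nonnegative, and
$V=V_2+2V_1+V_0$. Formula (\ref{der2}), which is also the starting point of
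Theorem 1 in \cite{Pan}, can be regrouped as
$$
\frac1N\,\partial_r\bar R=V_2+2(s-1)V_1+\binom s2V_0\geq\frac VL .
$$
Let $\mathrm{Av}$ denote the average over $r\in[0,N^{-1/2}]$. Integrating
in $r$, we get $\mathrm{Av}\,V\leq LN^{-1/2}$ for every $t$. By
(\ref{der1}) and Taylor's formula,
$$
\partial_t\varphi=\nu\bigl(\Delta(R_{1,2},q)\bigr)\geq\Delta(\bar R,q)-LV .
$$
Since $|\varphi(t,r)-\varphi(t,0)|\leq N^{-1/2}$, it follows that
\begin{equation}
\varphi(1,0)-\varphi(0,0)+\frac{L}{\sqrt N}\geq
\int_0^1\mathrm{Av}\bigl(\Delta(\bar R,q)+V\bigr)\,dt\geq0 .
\label{sumrule}
\end{equation}
This proves the claim with $\delta_N=L\sqrt N$. The derivation of
(\ref{sumrule}) is valid for convex $\xi$ as well.

{\it The case $s<1$.} Here we follow Talagrand's treatment of odd
interactions \cite{T2}, and use two known facts.

(i) If $(\pi_\alpha)_{\alpha\geq1}$ are Poisson--Dirichlet weights with
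parameter $s$, and $Y_\alpha$ are i.i.d.\ positive integrable random
variables independent of them, then
$\e\log\sum_\alpha\pi_\alpha Y_\alpha=s^{-1}\log\e Y_1^s$
(\cite{Book}, Section 2.2).

(ii) (Positivity principle, \cite{Pos}, Theorem 1.) For every $\eps>0$
there is a number $B_\eps$ with the following property. On the unit sphere
of any Euclidean space there is a random function $g$, which conditionally
on some auxiliary variables is centered Gaussian with variance at most
$B_\eps$, such that for every probability measure $\rho$ on the sphere the
probability measure $\rho^g\propto e^g\rho$ satisfies
$\e(\rho^g)^{\otimes2}\{x^1\cdot x^2\leq-\eps\}\leq\eps$.

Let $X^1_\alpha$ and $X^0_\alpha$, $\alpha\geq1$, be independent centered
Gaussian processes with covariances $C_N+N\theta(q)$ and $K_q+N\theta(q)$
respectively. These are covariances because $\theta(q)\geq0$ and
$\xi'(q)\geq 0$. Put $X_\alpha^t=\sqrt tX^1_\alpha+\sqrt{1-t}X^0_\alpha$.
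Fix $k\geq1$ and identify the pair $(\alpha,\sigma)$, $\alpha\leq k$, with
the unit vector $e_\alpha\otimes\sigma/\sqrt N\in\Reals^{kN}$. The scalar
product of two such vectors is $I(\alpha^1=\alpha^2)R_{1,2}$. With
$(\pi_\alpha)$ and $g$ independent of each other and of these processes, let
$$
F_k(t)=\e\log\sum_{\alpha\leq k}\sum_\sigma
\pi_\alpha\,\mu_{X_\alpha^t}(\sigma)\,e^{g(\alpha,\sigma)} .
$$
If $\la\cdot\ra_t$ is the associated Gibbs average, then
$$
F_k'(t)=-\frac N2\,\e\bigl\la I(\alpha^1=\alpha^2)\Delta(R_{1,2},q)\bigr\ra_t
\leq LN\eps .
$$
Here we used the bound $\Delta(x,q)\geq-L\max(-x,0)$, and then (ii)
conditionally on $(\pi_\alpha)$ and $(X^t_\alpha)$. By Jensen's inequality,
removing $g$ lowers $F_k(t)$ by an amount between $0$ and $B_\eps/2$. We
remove it, let $k\to\infty$ by monotone convergence, and apply (i) at $t=0$
and $t=1$. The constant $N\theta(q)$ contributes equally to both ends, so
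$$
\frac1s\log M_s(C_N,\mu)\leq\frac1s\log m_s(q)+LN\eps+B_\eps .
$$
Finally, $\inf_{\eps>0}(LN\eps+B_\eps)=o(N)$.
\qed

We now prove an upper bound for $s>1$ that matches Lemma \ref{LGuerra}. Let
$\GG$ be the set of integer multiples of $N^{-1/2}$ in $[0,1]$. For
$\kappa>0$ and $f\geq0$ write
$\|f\|_\kappa=(\sum_{q\in\GG}f(q)^\kappa)^{1/\kappa}$, which is
nonincreasing in $\kappa$.

\begin{lemma}\label{Lupper}
For every $s>1$ there are $\kappa=\kappa(s)\in(0,1]$ and $L=L(s,\xi)$ such
that, for every measure $\mu$,
$$
M_s(C_N,\mu)\leq Le^{\delta_N}\|m_s\|_\kappa .
$$
\end{lemma}
{\it Proof.}
Given two configurations, choose $\eta$ with $\eta R=|R|$ and choose
$v\in\GG$ within $N^{-1/2}$ of $|R|$. Then $N\Delta(\eta R,v)\leq L$ and
$\xi(\eta R)\geq\xi(R)$. So (\ref{tangent}) gives the pointwise bound
\begin{equation}
e^{C_N}\leq L\sum_{v\in\GG}\sum_{\eta=\pm1}e^{K_v^\eta}.
\label{cover}
\end{equation}
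Let $b=s-1$. Recall that $M_s(C_N,\mu)=S_s(C_N,C_N,\mu)$ and that
$$
S_s(K,C_N,\mu)=\sum_\sigma\mu(\sigma)\,
\e\Bigl(\sum_\tau e^{K(\sigma,\tau)}\mu_{H_N}(\tau)\Bigr)^b .
$$
We argue by induction on $\lceil s\rceil$.

Let $1<s\leq2$, so that $b\leq1$. Lemma \ref{LGuerra}, applied with
exponent $b$ to each of the measures $e^{K_v^\eta(\sigma,\cdot)}\mu$, shows
that for all $v\in[0,1]$
\begin{equation}
S_s(K_v^\eta,C_N,\mu)\leq e^{\delta_N}S_s(K_v^\eta,K_v,\mu).
\label{redA}
\end{equation}
By (\ref{cover}), the subadditivity of $x\mapsto x^b$ and (\ref{linA}),
$$
M_s(C_N,\mu)\leq L\sum_{v,\eta}S_s(K_v^\eta,C_N,\mu)
\leq Le^{\delta_N}\|m_s\|_1 .
$$

Now let $s>2$ and $\kappa_0=\kappa(b)$. Apply the induction hypothesis to
each measure $e^{K_v^\eta(\sigma,\cdot)}\mu$, and then Minkowski's
inequality with exponent $1/\kappa_0\geq1$. For all $v\in[0,1]$ this gives
\begin{align}
S_s(K_v^\eta,C_N,\mu)
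&\leq Le^{\delta_N}\sum_\sigma\mu(\sigma)\Bigl(\sum_{q\in\GG}
M_b\bigl(K_q,e^{K_v^\eta(\sigma,\cdot)}\mu\bigr)^{\kappa_0}\Bigr)^{1/\kappa_0}
\nonumber\\
&\leq Le^{\delta_N}\Bigl(\sum_{q\in\GG}
S_s(K_v^\eta,K_q,\mu)^{\kappa_0}\Bigr)^{1/\kappa_0}.
\label{redB}
\end{align}
Set $\kappa=\min\bigl(\kappa_0(1-2/s),\,2/(sb)\bigr)$. By (\ref{linB}),
\begin{equation}
\Bigl(\sum_{q\in\GG}S_s(K_v^\eta,K_q,\mu)^{\kappa_0}\Bigr)^{1/\kappa_0}
\leq m_s(v)^{2/s}\,\|m_s\|_\kappa^{1-2/s}.
\label{redC}
\end{equation}
Finally, (\ref{cover}) and Minkowski's inequality with exponent $b>1$ yield
$$
M_s(C_N,\mu)\leq L\Bigl(\sum_{v,\eta}S_s(K_v^\eta,C_N,\mu)^{1/b}\Bigr)^b
\leq Le^{\delta_N}\|m_s\|_{2/(sb)}^{2/s}\,\|m_s\|_\kappa^{1-2/s},
$$
and the right side is at most $Le^{\delta_N}\|m_s\|_\kappa$.
\qed

For the rest of the paper $\mu(\sigma)=\exp(h\sum_i\sigma_i)$. The linear
model factorizes over the sites, and
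\begin{equation}
M_a(C_N,\mu)=e^{-Na\xi(1)/2}\,\e Z_N^a,\qquad
m_a(q)=e^{-Na\xi(1)/2}\,e^{Na\RS(q)}.
\label{ident}
\end{equation}
The last lemma measures the cost of a negative overlap in an external
field.

\begin{lemma}\label{Lsign}
For all $v,q\in[0,1]$,
$$
S_a(K_v^{-1},K_q,\mu)\leq e^{-Nh^2\xi'(v)/L}\,S_a(K_v^{+1},K_q,\mu).
$$
\end{lemma}
{\it Proof.}
By symmetry we may assume that $h\geq0$. Let $b=a-1$, $\lambda=\xi'(v)$ and
$\phi(x)=\e\ch^b(z+x)$, where $z\sim N(0,\xi'(q))$. Up to a factor that
does not depend on $\eta$, the quantity $S_a(K_v^\eta,K_q,\mu)$ equals
$\zeta(\eta\lambda)^N$, where
$$
\zeta(x)=e^h\phi(h+x)+e^{-h}\phi(h-x).
$$
We have $(\ch^b)''=b\ch^b\cdot(1+(b-1)\tgh^2)\geq k:=b\min(1,b)$. Hence
$\phi(x)-kx^2/2$ is even and convex, and so it is nondecreasing in $|x|$.
Therefore
$$
\zeta(\lambda)-\zeta(-\lambda)
=2\sh(h)\bigl(\phi(h+\lambda)-\phi(h-\lambda)\bigr)\geq4kh^2\lambda .
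$$
Since $\zeta(\lambda)\leq L$ uniformly in $v$ and $q$, we get
$\zeta(-\lambda)\leq e^{-h^2\lambda/L}\zeta(\lambda)$.
\qed

\noindent{\it Proof of Theorem \ref{Th1}.}
With $\kappa=\kappa(a)$ from the proof of Lemma \ref{Lupper}, put
\begin{equation}
\Theta_N=1+\frac{\|m_a\|_\kappa}{\max_{[0,1]}m_a}
=1+\Bigl(\sum_{q\in\GG}e^{-\kappa Na(\PP(a)-\RS(q))}\Bigr)^{1/\kappa}
\leq LN^L .
\label{Theta}
\end{equation}
We will show that one can take $\Gamma_N=Le^{\delta_N}\Theta_N$. For
(\ref{moment}) this is immediate from Lemmas \ref{LGuerra} and
\ref{Lupper} and (\ref{ident}).

To prove (\ref{main}), we bound $S_a(K_v^\eta,C_N,\mu)$ from above. If
$a\leq2$ we use (\ref{redA}) and then (\ref{linA}). If $a>2$ we use
(\ref{redB}) and then (\ref{redC}). When $\eta=-1$ we apply Lemma
\ref{Lsign} between the two steps. Since
$M_a(C_N,\mu)\geq e^{-\delta_N}\max m_a$, we obtain for all $v\in[0,1]$
\begin{equation}
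\frac{S_a(K_v^\eta,C_N,\mu)}{M_a(C_N,\mu)}\leq Le^{\delta_N}\Theta_N
\exp\Bigl(-N\min(a,2)\bigl(\PP(a)-\RS(v)\bigr)
-I(\eta=-1)\frac{Nh^2\xi'(v)}L\Bigr).
\label{ratio}
\end{equation}
Let $\la\cdot\ra_l$ denote the Gibbs average in $\sigma^l$ alone. By
(\ref{shift}), the left side of (\ref{ratio}) equals
\begin{equation}
\e'\Bigl\la\Bigl(\bigl\la e^{(K_v^\eta-C_N)(\sigma^1,\sigma^2)}
\bigr\ra_2\Bigr)^{a-1}\Bigr\ra_1 .
\label{gibbs}
\end{equation}

At the cost of a factor $2$, we may assume that $A\subseteq[0,1]$ or
$A\subseteq[-1,0)$. Take $\eta=1$ in the first case and $\eta=-1$ in the
second. If $A$ contains no possible value of the overlap there is nothing
to prove. Otherwise, among these finitely many values choose $u$ with the
smallest $\xi(|u|)-\xi(u)$, and let $v=|u|$. By (\ref{tangent}), on the
event $R_{1,2}\in A$ we have
$$
K_v^\eta-C_N\geq N\bigl(\xi(|u|)-\xi(u)\bigr)-L .
$$
So if $Y=\la I(R_{1,2}\in A)\ra_2$, then (\ref{gibbs}) is at least
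$$
L^{-1}e^{N(a-1)(\xi(|u|)-\xi(u))}\,\e'\la Y^{a-1}\ra_1 .
$$
Let $\omega=\min(1,1/(a-1))$. Then
$$
\e'\la I(R_{1,2}\in A)\ra=\e'\la Y\ra_1
\leq\bigl(\e'\la Y^{a-1}\ra_1\bigr)^\omega ,
$$
because $Y\leq1$ when $a\leq2$, and by Jensen's inequality when $a>2$.
Since $\omega\min(a,2)=c_a$, these estimates and (\ref{ratio}) show that
$\e'\la I(R_{1,2}\in A)\ra\leq Le^{\delta_N}\Theta_Ne^{-NJ(u)}$, provided
that $\gamma=\gamma(a,\xi,h)>0$ is small enough. This proves (\ref{main}).

It remains to prove (\ref{converse}). If $h=0$ and $\xi$ is even, then
$H_N(-\sigma)=H_N(\sigma)$ almost surely and the overlap has a symmetric
law. So it suffices to consider $u=q\in\QQ_+$. Use (\ref{sumrule}) with
this $q$ and $s=a$. Its left side tends to zero by (\ref{moment}) and
(\ref{ident}). Hence there are $t_N\to1$ and $r_N\to0$ along which
$\Delta(\bar R,q)+V\to0$. On $[0,1]$ the continuous function
$\Delta(\cdot,q)$ vanishes only at $q$, so $\bar R\to q$. By Chebyshev's
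inequality, $\nu_{t_N,r_N}(f)\to1$ for $f=I(|R_{1,2}-q|\leq\eps)$. On the
segment from $C_{t_N,r_N}$ to $C_N$ we have $\max|D|=o(N)$, and
(\ref{der2}) gives $|\nu(f)'|\leq L\max|D|\,\nu(f)$. Therefore
$\e'\la f\ra\geq e^{-o(N)}$.
\qed

\noindent{\it Remark.}
Lemmas \ref{Lconv}--\ref{Lupper} use only that $\Sigma_N$ is a finite
subset of the sphere of radius $\sqrt N$. So for mixed $p$-spin
Hamiltonians, (\ref{main}) with $\gamma=0$ and (\ref{moment}) hold for any
finitely supported reference measure $\mu\neq 0$ on that sphere, once
$\RS(q)$ is replaced by $\xi(1)/2+(Na)^{-1}\log M_a(K_q,\mu)$. The factor
$\Gamma_N$ does not depend on $\mu$.
\medskip

\noindent{\it Proof of Theorem \ref{Th2}.}
Here $\delta_N=0$. The grid $\GG$ has mesh $N^{-1/2}$ and $\QQ_+$ is
finite, so by (\ref{nondeg}) the sum in (\ref{Theta}) is at most
$L\sum_{k\geq0}e^{-k^2/L}$. Thus $\Theta_N\leq L$ and we can take
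$\Gamma_N=L$. Together with Lemma \ref{LGuerra}, this gives the bounds on
$\e Z_N^a$ in (\ref{gauss}).

Next we check that $J(u)\geq\dist(u,\QQ)^2/L$. This follows from
(\ref{nondeg}) if $u\geq0$, or if $h=0$ and $\xi$ is even. In the remaining
case, the finiteness of $\QQ_+$ gives $\eps>0$ such that
$\dist(u,\QQ)\leq L\dist(|u|,\QQ_+)$ for $-\eps\leq u<0$, so (\ref{nondeg})
applies there too. On $[-1,-\eps]$ the function $\chi$ is bounded below by
a positive constant.

For each integer $k\geq0$, the set where
$x+k\leq\sqrt N\dist(u,\QQ)\leq x+k+1$ is a union of at most $L$ intervals
of length at most $N^{-1/2}$. By (\ref{main}), its probability is at most
$Le^{-(x+k)^2/L}$. Summing over $k$ gives the first bound in (\ref{gauss}).
\qed

\section{Proof of Theorem \ref{Th3}.}

Recall that $s=a-2\geq1$. Two applications of (\ref{shift}) give
\begin{equation}
M_a(C_N,\mu)\,\e'\la I(R_{1,2}=u_N)\ra=e^{N\xi(u_N)}
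\sum_{R_{1,2}=u_N}\mu(\sigma^1)\mu(\sigma^2)\,
M_s\bigl(C_N,e^{C_N(\sigma^1,\cdot)+C_N(\sigma^2,\cdot)}\mu\bigr).
\label{two}
\end{equation}
Given $\sigma^1$ and $\sigma^2$, write
$\vec R(\tau)=(R(\sigma^1,\tau),R(\sigma^2,\tau))$. For a continuous
function $f$ on $[-1,1]^2$ and $q\in[0,1]$, let
$$
T_N(q,f)=\sum_{R_{1,2}=u_N}\mu(\sigma^1)\mu(\sigma^2)\,
M_s\bigl(K_q,e^{Nf(\vec R)}\mu\bigr).
$$
By Lemmas \ref{LGuerra} and \ref{Lupper} (trivially if $s=1$), uniformly
over all measures $\rho$ and all $q\in[0,1]$,
$$
e^{-o(N)}M_s(K_q,\rho)\leq M_s(C_N,\rho)
\leq e^{o(N)}\sum_{q'\in\GG}M_s(K_{q'},\rho).
$$
Hence the sum in (\ref{two}) equals $e^{o(N)}\sup_qT_N(q,f_0)$, where
$f_0(v)=\xi(v_1)+\xi(v_2)$.

Fix a sequence $q_N\to q$ in $[0,1]$. For each of the at most $(N+1)^2$
possible values $v$ of $\vec R$, put
$$
p_N(v)=\Bigl(\sum_{R_{1,2}=u_N}\mu(\sigma^1)\mu(\sigma^2)\,
M_s\bigl(K_{q_N},I(\vec R=v)\mu\bigr)\Bigr)^{1/s}.
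$$
Keeping a single value of $v$ gives a lower bound for $T_N$, and
Minkowski's inequality gives an upper bound:
\begin{equation}
\frac1{(N+1)^2}\sum_vp_N(v)e^{Nf(v)}\leq T_N(q_N,f)^{1/s}
\leq\sum_vp_N(v)e^{Nf(v)} .
\label{sandwich}
\end{equation}
For a linear function $f(v)=\lambda\cdot v$ everything factorizes over the
sites. The configurations $\sigma^1$ and $\sigma^2$ agree at
$k=N(1+u_N)/2$ sites, so
$$
T_N(q_N,f)=\binom Nk\Phi_{+1}(q_N,\lambda)^k\,\Phi_{-1}(q_N,\lambda)^{N-k}
\exp\Bigl(-\frac{Ns}2\xi'(q_N)-N\binom s2\theta(q_N)\Bigr).
$$
By (\ref{sandwich}) and Stirling's formula,
$$
\lim_{N\to\infty}\frac1N\log\sum_vp_N(v)e^{N\lambda\cdot v}
=\frac1s\,\Psi(u,q,\lambda).
$$
The limit is finite and differentiable at every $\lambda\in\Reals^2$. By
the G\"artner--Ellis theorem (\cite{DZ}, Theorem 2.3.6), the probability
measures on $[-1,1]^2$ proportional to $p_N$ satisfy a large deviation
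principle with rate function
$$
v\mapsto\sup_\lambda\Bigl(\lambda\cdot v
-\frac1s\bigl(\Psi(u,q,\lambda)-\Psi(u,q,0)\bigr)\Bigr).
$$
Varadhan's lemma (\cite{DZ}, Theorem 4.3.1) and (\ref{sandwich}) now give
$$
\lim_{N\to\infty}\frac1N\log T_N(q_N,f_0)=
\sup_{v\in[-1,1]^2}\ \inf_{\lambda\in\Reals^2}
\bigl(\Psi(u,q,\lambda)+s(f_0(v)-\lambda\cdot v)\bigr).
$$
This holds for every convergent sequence $(q_N)$ in the compact interval
$[0,1]$. Consequently $N^{-1}\log\sup_qT_N(q,f_0)$ converges to the
supremum over $q$ of the right side. By (\ref{moment}) and (\ref{ident}),
$N^{-1}\log M_a(C_N,\mu)\to a\PP(a)-a\xi(1)/2$. Substituting these two
limits into (\ref{two}) proves the theorem.
\qed

\end{document}
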